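\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}

\newcommand{\crossing}[2]{\begin{scope}[shift={(#1,#2)}]
\draw (0,1) .. controls (0,.5) and (1,.5) .. (1,0);
\draw[white,line width=4pt] (.7,.6) -- (.3,.4);
\draw (1,1) .. controls (1,.5) and (0,.5) .. (0,0);
\end{scope}}
\newcommand{\tanglepic}{
\crossing{-1.5}{-1}\crossing{-1.5}{0}
\crossing{.5}{-1.5}\crossing{.5}{-.5}\crossing{.5}{.5}
\draw (-.5,1) -- (-.5,1.5) arc (180:0:.5);
\draw (-.5,-1) -- (-.5,-1.5) arc (180:360:.5);
\draw (-1.5,1) .. controls (-1.5,1.5) .. (-2.3,2.3);
\draw (-1.5,-1) .. controls (-1.5,-1.5) .. (-2.3,-2.3);
\draw (1.5,1.5) .. controls (1.5,1.8) and (2,2) .. (2.3,2.3);
\draw (1.5,-1.5) .. controls (1.5,-1.8) and (2,-2) .. (2.3,-2.3);}

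\begin{document}

\title[Meridional essential surfaces of every positive genus]{Prime knots with meridional essential surfaces of every positive genus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nogueira's theorem that infinitely many prime knots have, for every $g\geq 1$, a meridional essential surface of genus $g$ with two boundary components. The knots are explicit and alternating, and one outermost arc argument proves incompressibility for all $g$.
\end{abstract}

\maketitle

\section{Introduction}

A knot exterior holds only boundedly many disjoint, non-parallel essential surfaces, yet the genus of its essential surfaces need not be bounded. Lyon \cite{Lyon} found the first knots with closed essential surfaces of arbitrarily high genus, and Oertel \cite{Oertel} showed that many Montesinos knots have this property. Nogueira \cite{N1} obtained the analogue for meridional surfaces with just two boundary components. He builds his knots from nested solid tori and free tangles, treats genus one and two separately, and uses branched surfaces for higher genus. The purpose of this note is to prove his theorem and its corollary by a short, direct argument.

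\begin{thm}\label{main}
There is an infinite family of prime knots $K$ such that, for every $g\geq 1$, the exterior $E(K)$ contains a connected meridional essential surface of genus $g$ with two boundary components.
\end{thm}

\begin{cor}\label{composite}
If the knots are not required to be prime, the same holds for every $g\geq 0$.
\end{cor}

Our surfaces are parallel copies of a Conway sphere joined by tubes along the knot. This construction is not new. Oertel \cite{Oertel} used it for closed surfaces, Basilio \cite{Basilio} encoded such tubings by arcs in an annulus, as we do, and Menasco \cite{Menasco2} studied when tubing preserves incompressibility for alternating links. The closest work is that of L\'opez-Garc\'ia, which we know only through the account in \cite[Sections 1 and 2]{N2}. It applies to hyperbolic knots with an essential Conway sphere. Starting from an essential twice-punctured torus on each side of the sphere, it uses nested tubing around an accidental annulus to obtain meridional essential surfaces of every positive genus, and our tubing pattern is the same. Nogueira \cite{N2} builds on that result to realize every even number of boundary components as well.

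What we contribute is an elementary proof from start to finish. We assume only that in each of the two tangles one string cannot be homotoped into the boundary of the exterior of the other. For our examples this says that two Wirtinger generators do not commute. The condition excludes two kinds of disk in the tangle exterior (Lemma \ref{disks}), and these are the only disks that an outermost arc argument could produce (Lemma \ref{essential}). We use no branched surfaces, hyperbolicity, accidental annuli or general theorems on tubing. Apart from basic knot theory \cite{Rolfsen}, we quote only the classical facts on alternating diagrams in Theorem \ref{alternating}, which show that the knots are prime and distinct.

We work in the piecewise linear category, with submanifolds in general position. A surface is \emph{essential} if it is orientable, incompressible, boundary incompressible and not boundary parallel.

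\section{Construction of the tangles and the knots}

Let $(B,\alpha\cup\beta)$ be a $2$-string tangle and let $X$ be the exterior of $\alpha$ in $B$. Thus $X$ is a knot exterior and $\beta$ is a properly embedded arc in $X$. We call the tangle \emph{linked} if $\alpha$ is knotted and $\beta$ is not homotopic in $X$, with its ends fixed, to a path in $\partial X$. Let $T$ be the exterior of $\alpha\cup\beta$ in $B$, and let $A_\alpha, A_\beta\subset\partial T$ be the annuli surrounding the two strings.

\begin{lem}\label{disks}
Let $D$ be a properly embedded disk in the exterior $T$ of a linked tangle.
\begin{itemize}
\item[(a)] $\partial D\cap A_\beta$ is not a single spanning arc of $A_\beta$.
\item[(b)] If $\partial D$ misses $A_\beta$, then $\partial D$ bounds a disk in $\partial T-A_\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A spanning arc of $A_\beta$ is parallel to $\beta$, and the rest of $\partial D$ lies in $\partial X$. So $D$ would give a homotopy of $\beta$ into $\partial X$.

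(b) Since $X$ is the exterior of a non-trivial knot, $\partial D$ bounds a disk $D'$ in $\partial X$, and $D\cup D'$ bounds a ball in $X$. The arc $\beta$ misses $D$. It does not lie in this ball, for then it would be homotopic into $D'$. Hence it misses the ball, and $D'\subset \partial T-A_\beta$.
\end{proof}

For odd $q\geq 3$, let $\mathcal T_q$ be the pretzel tangle formed by a column of $2$ crossings and a column of $q$ crossings of the same handedness, as inside the dashed circle in Figure \ref{knot}. Let $\beta$ be the string with ends NW and SW, and $\alpha$ the string with ends NE and SE. (The exteriors of such tangles are studied in \cite{Wu}; we need only the next lemma.)

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.5,thick]
\tanglepic
\begin{scope}[shift={(7.5,0)}]
\begin{scope}[cm={0,-1,-1,0,(0,0)}]
\tanglepic
\end{scope}
\end{scope}
\draw (2.3,2.3) .. controls (3,3) and (4.5,3) .. (5.2,2.3);
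\draw (2.3,-2.3) .. controls (3,-3) and (4.5,-3) .. (5.2,-2.3);
\draw (-2.3,2.3) .. controls (-5,5) and (12.5,5) .. (9.8,2.3);
\draw (-2.3,-2.3) .. controls (-5,-5) and (12.5,-5) .. (9.8,-2.3);
\draw[thin,dashed] (0,0) circle (3.25);
\node at (-2.1,0) {$\beta$};
\node at (2.1,-.5) {$\alpha$};
\node at (0,2.45) {$y$};
\node at (1.45,2.25) {$z$};
\node at (7.5,2.2) {$\beta'$};
\node at (7.5,-2.2) {$\alpha'$};
\node at (-3.8,0) {$S$};
\end{tikzpicture}
\caption{The knot $K_3$. The sphere $S$ encloses $\mathcal T_3$.}
\label{knot}
\end{figure}

\begin{lem}\label{linked}
The tangle $\mathcal T_q$ is linked.
\end{lem}

\begin{proof}
Erasing $\beta$ leaves the $(2,q)$-torus knot cut open, so $\alpha$ is knotted and $\pi_1(X)$ is not abelian. Take the base point at the top of $\partial B$, above the plane of the diagram. Let $y$ and $z$ be the Wirtinger generators of the left and right arcs at the top of the column of $q$ crossings. The relations down the column show that $y$ and $z$ generate $\pi_1(X)$, so they do not commute.

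The arc of $z$ ends on $\partial B$, so $z$ lies in the abelian subgroup $\pi_1(\partial X)$. Therefore $y$ does not. Now join the ends of $\beta$ to the base point along the upper hemisphere of $\partial B$. The resulting loop passes under $\alpha$ exactly once, at the arc of $y$, and so represents $y^{\pm1}$. Hence $\beta$ is not homotopic into $\partial X$.
\end{proof}

Reflect the diagram of $\mathcal T_q$ in its NW--SE diagonal, place this copy to the right of $\mathcal T_q$, and join the ends as in Figure \ref{knot}. The strings follow one another in the cyclic order $\alpha,\alpha',\beta,\beta'$, so the result is a knot $K_q$. A mirror image of a linked tangle is linked, so $K_q$ is the union of two linked tangles.

\begin{thm}[Menasco \cite{Menasco1}; Kauffman, Murasugi, Thistlethwaite; see {\cite[Chapters 4 and 5]{Lickorish}}]\label{alternating}
Suppose that a knot has an alternating diagram with $n\geq 2$ crossings whose checkerboard graph has no loop and no cut vertex, that is, the diagram is reduced and prime. Then the knot is prime and has crossing number $n$.
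\end{thm}

\begin{prop}\label{prime}
The knots $K_q$, for odd $q\geq 3$, are prime and pairwise distinct.
\end{prop}

\begin{proof}
The diagram of $K_q$ is alternating. In one of its checkerboard graphs, the regions just above and just below the two tangles are joined by three paths, of lengths $2$, $q$ and $2$, where the two edges of the last path have multiplicities $2$ and $q$. This graph has no loop and no cut vertex. So $K_q$ is prime and has crossing number $2q+4$.
\end{proof}

\section{Meridional essential surfaces of every positive genus}

In this section $K$ is any knot that a sphere $S$ splits into two linked tangles $(B,\alpha\cup\beta)$ and $(B',\alpha'\cup\beta')$, with exteriors $T$ and $T'$. Fix $g\geq 1$. Replace $S$ by parallel copies $S_1,\dots,S_g$, with $S_1=\partial B'$ and $S_g=\partial B$. Orient $K$ so that $\alpha'$ is the next string after $\alpha$, and name the four points of $K\cap S_i$ so that $K$ runs through
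\[
a_1,\dots,a_g,\quad \alpha,\quad b_g,\dots,b_1,\quad \alpha',\quad c_1,\dots,c_g,\quad \beta,\quad d_g,\dots,d_1,\quad\beta'
\]
in this cyclic order. We also write $d_0=a_1$.

Write $E(K)=M\cup (R\times S^1)$, where $R\times S^1$ is a collar of $\partial E(K)$, $R$ is the annulus $K\times[0,1]$, and the circles $\{x\}\times S^1$ are meridians. The collar meets $M$ along $K\times\{1\}\times S^1$, and we regard the $4g$ points as lying on $K\times\{1\}$. Then $P_i=S_i\cap M$ is a four-holed sphere with boundary $\{a_i,b_i,c_i,d_i\}\times S^1$.

Let $\Gamma\subset R$ consist of disjoint arcs joining
\[
b_1\text{ to }c_1,\qquad\qquad a_i\text{ to }b_i\quad\text{and}\quad d_{i-2}\text{ to }c_i\qquad (2\leq i\leq g),
\]
together with two spanning arcs from the remaining points $d_{g-1}$ and $d_g$ to $K\times\{0\}$. The arcs can be drawn disjointly because the pairs are nested, as in Figure \ref{arcs}. Define
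\[
F_g=P_1\cup\dots\cup P_g\cup(\Gamma\times S^1).
\]

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=.68,yscale=.36]
\fill[gray!35] (8,0) arc (180:0:.5) -- cycle;
\fill[gray!35] (12,0) arc (180:0:.5) -- cycle;
\draw (0,0) -- (17,0);
\draw (0,7.5) -- (17,7.5);
\draw[dashed] (0,0) -- (0,7.5);
\draw[dashed] (17,0) -- (17,7.5);
\draw[thick] (1,0) -- (1,7.5);
\draw[thick] (2,0) -- (2,7.5);
\foreach \x/\r in {8/0.5,7/1.5,6/2.5,12/0.5,5/4.5,4/5.5,3/6.5}
  \draw[thick] (\x,0) arc (180:0:\r);
\foreach \x/\n in {1/d_4,2/d_3,3/d_2,4/d_1,5/a_1,6/a_2,7/a_3,8/a_4,9/b_4,10/b_3,11/b_2,12/b_1,13/c_1,14/c_2,15/c_3,16/c_4}
  \node at (\x,-.8) {\small $\n$};
\node at (4.5,-2) {\small $\beta'$};
\node at (8.5,-2) {\small $\alpha$};
\node at (12.5,-2) {\small $\alpha'$};
\node at (16.6,-2) {\small $\beta$};
\node at (8.5,8.3) {\small $K\times\{0\}$};
\end{tikzpicture}
\caption{The arcs $\Gamma$ for $g=4$. The dashed sides are identified to form $R$.}
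\label{arcs}
\end{figure}

The boundary of $F_g$ consists of two meridians. Capping them off gives a closed surface in $S^3$, so $F_g$ is orientable. The tubes ending at the points $c_i$ join $P_2$ to $P_1$, and $P_i$ to $P_{i-2}$ for $i\geq3$, so $F_g$ is connected. Finally $\chi(F_g)=\sum\chi(P_i)=-2g$, so $F_g$ has genus $g$.

\begin{lem}\label{essential}
The surface $F_g$ is essential in $E(K)$.
\end{lem}

\begin{proof}
The $4g$ points divide $K\times\{1\}$ into intervals, which we call \emph{gaps}. The two ends of a gap lie on different arcs of $\Gamma$, except for the gap $b_1c_1$ along $\alpha'$ and, when $g\geq 2$, the gap $a_gb_g$ along $\alpha$. Each exceptional gap cobounds a half-disk with its arc, shaded in Figure \ref{arcs}.

Let $W$ be $E(K)$ cut open along $F_g$, and let $G\subset W$ be the union of the annuli $e\times S^1$ over the non-exceptional gaps $e$. Cut $W$ along $G$. For each resulting piece $V$, let $F_V$ be the part of $\partial V$ that comes from $F_g$. We claim that
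\begin{itemize}
\item[(A)] $F_V$ is incompressible in $V$, and
\item[(B)] no disk in $V$ is bounded by a spanning arc of $G$ and an arc in $F_V$.
\end{itemize}
(These are the familiar conditions on compressing disks and monogons; compare \cite{FO}.) There are three kinds of piece.
\begin{enumerate}
\item $V$ is the product region of $M$ between $P_i$ and $P_{i+1}$, and $F_V=P_i\cup P_{i+1}$.
\item $V=\Delta\times S^1$, where $\Delta$ is an unshaded disk cut from $R$ by $\Gamma$, and $F_V$ consists of longitudinal annuli of this solid torus.
\item $V$ is $T$ or $T'$, with the product of a shaded half-disk and $S^1$ attached along $A_\alpha$ or $A_{\alpha'}$. When $g=1$, nothing is attached to $T$.
\end{enumerate}
In cases (1) and (2), the components of $F_V$ are $\pi_1$-injective in $V$, which gives (A). Each annulus of $G$ in $\partial V$ joins two different components of $F_V$, which gives (B).

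In case (3) the attached part is just a collar. So $V$ is a copy of the tangle exterior in which $F_V$ is the boundary minus $A_\beta$, or minus $A_{\beta'}$, and (A) and (B) are the two parts of Lemma \ref{disks}. When $g=1$ and $V=T$, the annulus $A_\alpha$ also belongs to $G$. The lemma still gives (A) and (B), because a disk in $\partial T$ cannot contain the meridian $A_\alpha$ surrounds $\alpha$ with, and its boundary cannot cross that meridian exactly once. This proves the claim.

Suppose that $F_g$ is compressible, and choose a compressing disk $D\subset W$ for which $D\cap G$ has as few components as possible. The cores of $G$ are meridians, which are non-zero in $H_1(E(K))$, so every circle of $D\cap G$ bounds a disk in $G$. If $D\cap G$ contained a circle or a non-spanning arc, we could surger $D$ along an innermost or outermost disk of $G$. One of the resulting disks would be a compressing disk with fewer intersections. So $D\cap G$ consists of spanning arcs of $G$. If there are none, then $D$ lies in one piece, contrary to (A). Otherwise an arc outermost in $D$ cuts off a disk that lies in one piece, contrary to (B). Hence $F_g$ is incompressible.

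The rest is standard. A boundary compressing disk $D$ would meet $\partial E(K)$ in an arc of one of the two annuli $A$ bounded by $\partial F_g$. If this arc cuts a disk from $A$, then that disk and $D$ form a compressing disk for $F_g$. If it spans $A$, then two parallel copies of $D$ and the rest of $A$ form a disk whose boundary splits $F_g$ into a pair of pants and a surface of genus $g\geq 1$. This is again a compressing disk. So $F_g$ is boundary incompressible. It is not boundary parallel, since it is not an annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prime}, the knots $K_q$ form an infinite family of prime knots. By Lemma \ref{linked}, each is a union of two linked tangles. By Lemma \ref{essential}, the surfaces $F_g$, $g\geq 1$, are as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{composite}]
Tie a small trefoil $J$ in the string $\beta$ of $K_q$. This does not change the homotopy class of $\beta$ in $X$, so $K_q\#J$ is still a union of two linked tangles, and Lemma \ref{essential} covers every $g\geq 1$. The decomposing annulus of the connected sum covers $g=0$. The knots $K_q\#J$ are distinct by uniqueness of prime factorization.
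\end{proof}

\end{document}
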